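\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\baselineskip=15pt

\title[Transition matrices and framed Higgs bundles]{Transition matrices and
the symplectic form on a moduli space of framed Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


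\begin{abstract}
Fix a nonzero effective divisor $D$ on a compact connected Riemann surface.
By a theorem of Biswas, Logares and Pe\'on-Nieto, the Serre duality pairing
$\Psi$ on the moduli space of semistable Higgs bundles framed along $D$ is a
symplectic form, it is the differential of the tautological one-form $\Phi$,
and forgetting the frame is a Poisson map. We give a short proof. Let $g$ be
the transition matrix between two local trivializations, and let $p$ be the
matrix of the Higgs field with its source in one of them and its target in the
other. The cocycles defining $\Phi$ and $\Psi$ turn out to be exactly
$\Tr(p\,\dd g)$ and $\Tr(\dd p\wedge \dd g)$. The proof applies at every point
of the moduli space, for every genus, rank and degree, and $D$ need not be
reduced.
\end{abstract}

\maketitle

\section{Introduction}

Hitchin found in \cite{H} that Higgs bundles on a compact connected Riemann
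surface $X$ form the phase space of a holomorphic integrable system. When the
Higgs field is allowed poles along an effective divisor $D\neq 0$, the moduli
space $\cN_H(r,d)$ of stable pairs of rank $r$ and degree $d$ carries a Poisson
structure, due to Bottacin \cite{Bo} and Markman \cite{Ma}.

A symplectic form is recovered by adding to the pair $(E,\theta)$ a
trivialization $\delta$ of $E$ along $D$. Semistable triples
$(E,\delta,\theta)$ have a moduli space $\cM_H(r,d)$, whose tangent spaces are
the first hypercohomology groups of the complexes
$$
\cC_\bullet\,:\ \End(E)(-D)\ \xrightarrow{\ [\theta,\,\cdot\,]\ }\
\End(E)\otimes K_X(D)\,.
$$
The cup product defines a bilinear form $\Psi$ on these spaces, and pairing
with $\theta$ defines a linear form $\Phi$. The main theorem of Biswas, Logares
and Pe\'on-Nieto says that $\Psi$ is a holomorphic symplectic form with
$\Psi=\dd\Phi$ \cite[Theorem 3.4]{BLP}, and that the forgetful map from the
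stable locus to $\cN_H(r,d)$ is Poisson \cite[Theorem 4.1]{BLP}. These are
Theorems \ref{thm:symp} and \ref{thm:poisson} below.

The substance lies in the identity $\Psi=\dd\Phi$. In \cite{BLP} it is reduced
to the cotangent bundle of the moduli space of framed bundles, using the
openness of semistability and the irreducibility of $\cM_H(r,d)$. On that
cotangent bundle the reader is referred to computations such as
\cite[Theorem 4.3]{BR} and \cite[Theorem 4.5.1]{Bo}; a version for simple
framed bundles is in \cite[\S 4]{BIKS}, and \cite{BLP2} treats principal
bundles. Related forms have been obtained from Hermitian--Yang--Mills
connections in the unframed case \cite[\S 7]{BS}, and from the cotangent bundle
of a loop group when the structure group is semisimple and simply connected
\cite{BIKMS}.

Here the reduction and the computation are both replaced by a change of
variable. Take two local trivializations of the universal bundle, with
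transition matrix $g$, in which the Higgs field has matrices $\theta_i$ and
$\theta_j$. The gluing condition $\theta_i\,g=g\,\theta_j$ is solved by
$$
\theta_i=g\,p\,,\qquad \theta_j=p\,g
$$
for a single matrix $p$. The product rule then shows that the cocycles defining
$\Phi$ and $\Psi$ are
$$
\Tr(p\,\dd g)\qquad\text{and}\qquad \Tr(\dd p\wedge\dd g)
$$
(Proposition \ref{prop:key}), and the second is visibly the differential of the
first. This comparison takes place on one overlap and in one tangent space. It
involves no second order deformation, no commutator of vector fields and no
coboundary correction. We use neither the moduli space of framed bundles nor
the irreducibility of $\cM_H(r,d)$, and no metric or infinite dimensional
quotient. The argument also covers the cases in which the above cotangent
bundle is empty (Remark \ref{rem:empty}).

The closest precedent known to us is the work of Levin and Olshanetsky
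\cite[\S 4]{LO} on unframed bundles. They integrate
$\Tr(\theta_i\,\dd g\,g^{-1})$, which is our $\Tr(p\,\dd g)$, along paths in
the overlaps of a covering, and take its differential as the definition of the
symplectic form. The products $gp$ and $pg$ are, up to sign, the two moment
maps on the cotangent bundle of a space of matrices, familiar from quiver
varieties \cite{Na}. What we add is the observation that this substitution
turns the cup product cocycle itself into the constant symplectic form on pairs
of matrices. Section \ref{sec:def} is standard deformation theory in the manner
of \cite{BR,Bo,Ma,BLP}, and Section \ref{sec:poisson} condenses the argument of
\cite[\S 4]{BLP}. Both are given with proofs, so that nothing depends on the
lemmas of \cite{BLP}.

\section{Framed Higgs bundles and their families}\label{sec:def}

\subsection{The moduli space and its gluing matrices}

Throughout, $D$ is a nonzero effective divisor on $X$, regarded as a possibly
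nonreduced subscheme. We write $K_X$ for the canonical bundle and
$\mu=\deg/\operatorname{rank}$ for the slope.

\begin{definition}
A \emph{framed Higgs bundle} $(E,\delta,\theta)$ consists of a holomorphic
vector bundle $E$ of rank $r$ on $X$, an isomorphism
$\delta:E|_D\to\cO_D^{\oplus r}$, and a section
$\theta\in H^0(X,\End(E)\otimes K_X(D))$. It is \emph{semistable} if
$\mu(F)\leq\mu(E)$ for all $\theta$-invariant subbundles
$0\neq F\subsetneq E$, and \emph{stable} if these inequalities are strict.
\end{definition}

Let $\cM=\cM_H(r,d)$ be the fine moduli scheme of semistable framed Higgs
bundles of rank $r$ and degree $d$. Its existence is presupposed in the theorem
to be proved, and comes from \cite[Theorem 4.10]{Si}. That result, for the
algebra $\operatorname{Sym}(K_X(D)^*)$, gives a quasi-projective fine moduli
scheme of semistable pairs $(E,\theta)$ framed at one point of $D$, and $\cM$
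is the bundle over it of extensions of the frame to $D$. We use only that $\cM$
is of finite type and represents the moduli functor.

Consider a family $(E,\delta,\theta)$ on $X\times S$ and a point $m\in S$. Near
each point of $X\times\{m\}$ there is a holomorphic trivialization of $E$ that
agrees with $\delta$ on $D\times S$: at a point of $D$, lift the basis given by
$\delta$. As $X$ is compact, after shrinking $S$ around $m$ we get a finite
covering of $X$ by discs $U_i$ and trivializations
$$
t_i\,:\,E|_{U_i\times S}\longrightarrow \cO^{\oplus r}
$$
that agree with $\delta$. Put $g_{ij}=t_it_j^{-1}$ and
$\theta_i=t_i\theta t_i^{-1}$. These matrices satisfy
\begin{equation}\label{eq:glue}
g_{ij}|_{D\times S}=I\,,\qquad g_{ij}\,g_{jk}=g_{ik}\,,\qquad
\theta_i\,g_{ij}=g_{ij}\,\theta_j\,.
\end{equation}
Conversely, invertible matrices $g_{ij}$ and $K_X(D)$-valued matrices
$\theta_i$ satisfying \eqref{eq:glue} define a family. For Artinian $S$, such
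analytic families are the same as algebraic ones by GAGA. The discs and their
intersections $U_{ij},U_{ijk},\dots$ are Stein, so the covering computes the
hypercohomology groups below.

\subsection{Duality}

For a framed Higgs bundle $(E,\delta,\theta)$, place the complex
$$
\cC_\bullet\,:\ \cC_0=\End(E)(-D)\ \xrightarrow{\ [\theta,\,\cdot\,]\ }\
\cC_1=\End(E)\otimes K_X(D)
$$
in degrees $0$ and $1$. A $1$-cochain $(\eta_{ij},\gamma_i)$ consists of
sections $\eta_{ij}\in\cC_0(U_{ij})$ and $\gamma_i\in\cC_1(U_i)$. Its
differential is
\begin{equation}\label{eq:diff}
\bigl(\eta_{ij}+\eta_{jk}-\eta_{ik}\,,\ \
[\theta,\eta_{ij}]+\gamma_i-\gamma_j\bigr)\,,
\end{equation}
and the $1$-coboundaries are the cochains $(s_j-s_i,\,[\theta,s_i])$ with
$s_i\in\cC_0(U_i)$.

Choose a partition of unity $\{\rho_i\}$ subordinate to $\{U_i\}$. For a
$1$-cochain $(c_{ij})$ with values in $K_X$, set
\begin{equation}\label{eq:int}
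\cI(c_{ij})\,=\,\frac{1}{2\pi\sqrt{-1}}\,\sum_{i,j}\int_X
\rho_i\,\overline\partial\rho_j\wedge c_{ij}\,.
\end{equation}
On cocycles this is the integral of the Dolbeault representative, so it induces
the usual isomorphism $H^1(X,K_X)\cong\mathbb C$. The trace form and the cup
product pair the classes $v$ and $v'$ of two cocycles $(\eta_{ij},\gamma_i)$
and $(\eta'_{ij},\gamma'_i)$ by the formula
\begin{equation}\label{eq:cup}
\langle v,v'\rangle\,=\,
\cI\bigl(\Tr(\gamma_i\,\eta'_{ij}-\eta_{ij}\,\gamma'_j)\bigr)\,.
\end{equation}
The overall sign is a convention. We have fixed it so that, for a global
section $\gamma$ of $\cC_1$, the number $\langle(0,\gamma),v'\rangle$ is the
Serre pairing of $\gamma$ with $[\eta'_{ij}]\in H^1(X,\cC_0)$.

We use Serre duality in the following standard form, which follows from the
case of one vector bundle by the five lemma. Let $f:A_0\to A_1$ and
$f':B_0\to B_1$ be complexes of vector bundles on $X$, with perfect pairings
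$A_k\otimes B_{1-k}\to K_X$ such that $(fa,b)+(a,f'b)=0$ for $a\in A_0$ and
$b\in B_0$. Then the cup product
\begin{equation}\label{eq:serre}
\HH^k(A_\bullet)\otimes\HH^{2-k}(B_\bullet)\longrightarrow
H^1(X,K_X)=\mathbb C
\end{equation}
is a perfect pairing. This applies to $A_\bullet=B_\bullet=\cC_\bullet$,
because $\Tr([\theta,a]\,b+a\,[\theta,b])=0$.

\subsection{Infinitesimal deformations and smoothness}

\begin{lemma}\label{lem:tangent}
The scheme $\cM$ is smooth. Its tangent space at $m=(E,\delta,\theta)$ is
$\HH^1(\cC_\bullet)$. In terms of the matrices of the universal family near
$m$, a vector $v\in T_m\cM$ corresponds to the class of
\begin{equation}\label{eq:ks}
\eta_{ij}\,=\,t_i^{-1}\,v(g_{ij})\,t_j\,,\qquad
\gamma_i\,=\,t_i^{-1}\,v(\theta_i)\,t_i\,,
\end{equation}
where $v(\cdot)$ is the derivative along $v$ and the $t_i$ are evaluated at
$m$.
\end{lemma}

\begin{proof}
Since $U_i$ is Stein, $t_i$ extends to any deformation of $m$ over
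$\mathbb C[\epsilon]/\epsilon^2$, compatibly with the frame. The matrices of
the deformation then have the form
\begin{equation}\label{eq:perturb}
g_{ij}+\epsilon\,t_i\eta_{ij}t_j^{-1}\,,\qquad
\theta_i+\epsilon\,t_i\gamma_it_i^{-1}\,.
\end{equation}
They satisfy \eqref{eq:glue} exactly when each $\eta_{ij}$ vanishes on $D$ and
\eqref{eq:diff} is zero. Changing the extensions of the $t_i$ adds an arbitrary
coboundary. This identifies $T_m\cM$ with $\HH^1(\cC_\bullet)$ by
\eqref{eq:ks}.

A nonzero element of $\HH^0(\cC_\bullet)$ would be a map $E\to E(-D)$ commuting
with $\theta$, with image $F\neq0$. Both $E$ and $E(-D)$ are semistable for
$\theta$, so we would have $\mu(E)\leq\mu(F)\leq\mu(E)-\deg D$. Hence
$\HH^0(\cC_\bullet)=0$, and \eqref{eq:serre} gives $\HH^2(\cC_\bullet)=0$.

Now let $R'\to R$ be a surjection of local Artinian $\mathbb C$-algebras with
one-dimensional kernel $\mathbb C\epsilon$, and take a deformation of $m$ over
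$R$. Lift its matrices to $R'$, keeping the first condition in \eqref{eq:glue}.
The errors in the other two conditions are
$$
g_{ij}g_{jk}-g_{ik}=\epsilon\,t_ia_{ijk}t_k^{-1}\,,\qquad
\theta_ig_{ij}-g_{ij}\theta_j=\epsilon\,t_ib_{ij}t_j^{-1}\,,
$$
with $a_{ijk}\in\cC_0(U_{ijk})$ and $b_{ij}\in\cC_1(U_{ij})$. Expanding each of
$g_{ij}g_{jk}g_{kl}$ and $\theta_ig_{ij}g_{jk}-g_{ij}g_{jk}\theta_k$ in two
ways gives
$$
a_{ijk}+a_{ikl}=a_{jkl}+a_{ijl}\,,\qquad
b_{ij}+b_{jk}=b_{ik}+[\theta,a_{ijk}]\,.
$$
Thus $(a,b)$ is a $2$-cocycle of $\cC_\bullet$. Altering the lifts as in
\eqref{eq:perturb} adds \eqref{eq:diff} to it, so it can be made zero because
$\HH^2(\cC_\bullet)=0$. The deformation therefore lifts to $R'$, and $\cM$ is
smooth by the infinitesimal lifting criterion.
\end{proof}

\section{Symplectic structure}\label{sec:symp}

\subsection{The forms $\Psi$ and $\Phi$}

Take $m=(E,\delta,\theta)\in\cM$ and $v,v'\in T_m\cM$. Let
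$(\eta_{ij},\gamma_i)$ and $(\eta'_{ij},\gamma'_i)$ be their cocycles
\eqref{eq:ks}. As in \cite[\S 3.1]{BLP}, $\Psi$ is the cup product pairing on
$\HH^1(\cC_\bullet)$, and $\Phi(v)$ is the Serre pairing of $\theta$ with the
image of $v$ in $H^1(X,\cC_0)$. That is,
\begin{equation}\label{eq:forms}
\Psi(v,v')=\cI\bigl(\Tr(\gamma_i\,\eta'_{ij}-\eta_{ij}\,\gamma'_j)\bigr)\,,
\qquad
\Phi(v)=\cI\bigl(\Tr(\theta\,\eta_{ij})\bigr)\,.
\end{equation}
Being cohomological, these values do not depend on the covering, the
trivializations or the partition of unity. So far they are defined only
pointwise.

\subsection{Comparison with the Liouville form on matrices}

Let $S\subset\cM$ be an analytic open set over which the universal family has
trivializations $t_i$ as above. On $U_{ij}\times S$ define
$$
p_{ij}\,=\,t_j\,\theta\,t_i^{-1}\,,
$$
so that
\begin{equation}\label{eq:factor}
\theta_i=g_{ij}\,p_{ij}\,,\qquad \theta_j=p_{ij}\,g_{ij}\,.
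\end{equation}
Write $\dd$ for the exterior derivative in the directions of $S$. The poles of
$p_{ij}$ and $\dd p_{ij}$ are bounded by $D\times S$, and $\dd g_{ij}$ vanishes
on $D\times S$ by \eqref{eq:glue}. Hence $\Tr(p_{ij}\,\dd g_{ij})$ and
$\Tr(\dd p_{ij}\wedge\dd g_{ij})$ are forms in the directions of $S$ whose
coefficients are holomorphic $K_X$-valued functions on $U_{ij}\times S$.

\begin{proposition}\label{prop:key}
On $S$ we have
$$
\Phi=\cI\bigl(\Tr(p_{ij}\,\dd g_{ij})\bigr)\,,\qquad
\Psi=\cI\bigl(\Tr(\dd p_{ij}\wedge\dd g_{ij})\bigr)\,.
$$
\end{proposition}

\begin{proof}
Fix $i,j$ and drop them from $g_{ij}$, $p_{ij}$ and $\eta_{ij}$. For a tangent
vector $v$ at a point of $S$ we have $\eta=t_i^{-1}v(g)\,t_j$. Therefore
$\Tr(\theta\eta)=\Tr(p\,v(g))$, which gives the first formula.

Put $\sigma=t_j^{-1}v(p)\,t_i$. The product rule applied to \eqref{eq:factor}
gives
$$
\gamma_i=\sigma+\eta\,\theta\,,\qquad \gamma_j=\sigma+\theta\,\eta\,,
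$$
and likewise for a second vector $v'$. Hence
$$
\gamma_i\,\eta'-\eta\,\gamma'_j
\,=\,(\sigma+\eta\theta)\,\eta'-\eta\,(\sigma'+\theta\eta')
\,=\,\sigma\eta'-\eta\sigma'\,.
$$
The trace of the right-hand side is
$\Tr\bigl(v(p)\,v'(g)-v'(p)\,v(g)\bigr)$, which is the value of
$\Tr(\dd p\wedge\dd g)$ on $(v,v')$.
\end{proof}

\begin{theorem}\label{thm:symp}
The forms $\Phi$ and $\Psi$ on $\cM_H(r,d)$ are holomorphic, $\Psi$ is
symplectic, and
$$
\Psi\,=\,\dd\Phi\,.
$$
\end{theorem}

\begin{proof}
Each integral in \eqref{eq:int} is taken over a fixed compact subset of
$U_{ij}$. So $\cI$ preserves holomorphic dependence on the point of $S$ and
commutes with $\dd$. By Proposition \ref{prop:key}, $\Phi$ is then a
holomorphic one-form on $S$, and
$$
\dd\Phi\,=\,\cI\bigl(\dd\Tr(p_{ij}\,\dd g_{ij})\bigr)
\,=\,\cI\bigl(\Tr(\dd p_{ij}\wedge\dd g_{ij})\bigr)\,=\,\Psi\,.
$$
Such open sets $S$ cover $\cM$, so $\Psi$ is an exact holomorphic two-form. It
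is nondegenerate by \eqref{eq:serre} with $k=1$.
\end{proof}

\begin{remark}\label{rem:empty}
The triples whose underlying vector bundle is semistable need not be dense in
$\cM$. Take $X=\mathbb P^1$ and $\deg D=3$, so that $K_X(D)\cong\cO(1)$. Let
$E=\cO(1)\oplus\cO$, and let $\theta$ kill $\cO$ and map $\cO(1)$
isomorphically onto $\cO\otimes K_X(D)$. The only line subbundle of positive
degree is $\cO(1)$, and it is not invariant. Thus $\cM_H(2,1)$ is nonempty,
although $\mathbb P^1$ has no semistable bundle of rank $2$ and degree $1$. The
density argument of \cite{BLP} does not reach this case, while the proof above
does.
\end{remark}

\section{The forgetful Poisson map}\label{sec:poisson}

Let $\cN=\cN_H(r,d)$ be the moduli space of stable pairs $(E,\theta)$
\cite{Ni}, let $\cM^s\subset\cM$ be the stable locus, and let
$$
Q\,:\,\cM^s\longrightarrow\cN\,,\qquad (E,\delta,\theta)\longmapsto(E,\theta)\,.
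$$
For a local holomorphic function $f$ on $\cM$, define the vector field $X_f$ by
$\Psi(X_f,\cdot)=\dd f$. The bracket on $\cM$ is $\{f,h\}=\dd h(X_f)$.

We recall how the bracket on $\cN$ is defined in \cite{Bo,Ma}. The complex
$\cC_\bullet$ lies between two others with the same differential
$[\theta,\cdot\,]$, namely
$$
\cT^\vee_\bullet:\ \End(E)(-D)\to\End(E)\otimes K_X\,,\qquad
\cT_\bullet:\ \End(E)\to\End(E)\otimes K_X(D)\,.
$$
Denote the inclusions by
$$
\cT^\vee_\bullet\ \xrightarrow{\ \xi\ }\ \cC_\bullet\
\xrightarrow{\ \zeta\ }\ \cT_\bullet\,.
$$
The tangent space of $\cN$ at $(E,\theta)$ is identified with
$\HH^1(\cT_\bullet)$ by \eqref{eq:ks}, with no condition on the trivializations
along $D$ \cite[Theorem 2.3]{BR}. By \eqref{eq:serre}, formula \eqref{eq:cup}
identifies $\HH^1(\cT^\vee_\bullet)$ with the cotangent space, through
$w\mapsto\langle w,\cdot\,\rangle$. The Bottacin--Markman tensor attached to
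the section $1$ of $\cO_X(D)$ is
$$
P=(\zeta\circ\xi)_*\,:\,\HH^1(\cT^\vee_\bullet)\longrightarrow
\HH^1(\cT_\bullet)\,,
$$
and the bracket on $\cN$ is $\{f,h\}=\dd h(P(\dd f))$.

\begin{theorem}\label{thm:poisson}
For all local holomorphic functions $f$ and $h$ on $\cN_H(r,d)$,
$$
\{f\circ Q,\,h\circ Q\}\,=\,\{f,h\}\circ Q\,.
$$
\end{theorem}

\begin{proof}
Fix $m\in\cM^s$. Forgetting the frame does not change the matrices $g_{ij}$ and
$\theta_i$, so $\dd Q=\zeta_*$ by \eqref{eq:ks}. Let
$w\in\HH^1(\cT^\vee_\bullet)$ represent $\dd f$ at $Q(m)$. For every
$v\in T_m\cM$,
$$
\dd(f\circ Q)(v)\,=\,\langle w,\zeta_*v\rangle\,=\,\Psi(\xi_*w,v)\,,
$$
since both pairings are \eqref{eq:cup} evaluated on the same two cocycles. Thus
$X_{f\circ Q}=\xi_*w$ at $m$, and
$$
\{f\circ Q,\,h\circ Q\}(m)\,=\,\dd h(\zeta_*\xi_*w)\,=\,\dd h(P(\dd f))
\,=\,\{f,h\}(Q(m))\,,
$$
as required.
\end{proof}

\begin{thebibliography}{BIKMS}

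\bibitem[BIKMS]{BIKMS} I. Biswas, M. Inaba, A. Komyo, S. Mukhopadhyay and
M.-H. Saito, Applications of the Liouville symplectic form on the cotangent
bundle of a loop group, arXiv:2508.09714.

\bibitem[BIKS]{BIKS} I. Biswas, M. Inaba, A. Komyo and M.-H. Saito, Moduli
spaces of framed logarithmic and parabolic connections on a Riemann surface,
arXiv:2504.00931.

\bibitem[BLP]{BLP} I. Biswas, M. Logares and A. Pe\'on-Nieto, Symplectic
geometry of a moduli space of framed Higgs bundles, arXiv:1805.07265.

\bibitem[BLP2]{BLP2} I. Biswas, M. Logares and A. Pe\'on-Nieto, Moduli spaces
of framed $G$--Higgs bundles and symplectic geometry, arXiv:1902.06490.

\bibitem[BR]{BR} I. Biswas and S. Ramanan, An infinitesimal study of the moduli
of Hitchin pairs, \emph{J. London Math. Soc.} \textbf{49} (1994), 219--231.

\bibitem[BS]{BS} I. Biswas and G. Schumacher, Geometry of moduli spaces of
Higgs bundles, arXiv:math/0605589.

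\bibitem[Bo]{Bo} F. Bottacin, Symplectic geometry on moduli spaces of stable
pairs, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{28} (1995), 391--433.

\bibitem[Hi]{H} N. J. Hitchin, Stable bundles and integrable systems,
\emph{Duke Math. J.} \textbf{54} (1987), 91--114.

\bibitem[LO]{LO} A. Levin and M. Olshanetsky, Double coset construction of
moduli space of holomorphic bundles and Hitchin systems,
arXiv:alg-geom/9605005.

\bibitem[Ma]{Ma} E. Markman, Spectral curves and integrable systems,
\emph{Compositio Math.} \textbf{93} (1994), 255--290.

\bibitem[Na]{Na} H. Nakajima, Instantons on ALE spaces, quiver varieties, and
Kac--Moody algebras, \emph{Duke Math. J.} \textbf{76} (1994), 365--416.

\bibitem[Ni]{Ni} N. Nitsure, Moduli space of semistable pairs on a curve,
\emph{Proc. London Math. Soc.} \textbf{62} (1991), 275--300.

\bibitem[Si]{Si} C. T. Simpson, Moduli of representations of the fundamental
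group of a smooth projective variety I, \emph{Publ. Math. Inst. Hautes \'Etudes
Sci.} \textbf{79} (1994), 47--129.

\end{thebibliography}

\end{document}
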